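\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}
\usepackage{amssymb,enumitem,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\upshape\alph*)}

\numberwithin{equation}{subsection}
\newtheorem{MainTheorem}{Theorem}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Setup}[equation]{Setup}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\newcommand\kk{\Bbbk}
\newcommand\Q{\mathbb Q}
\newcommand\Bo{\mathbb B}
\newcommand\HH{\mathbb H}
\newcommand\Ho{\mathbb H^{\circ}}
\newcommand\Hz{\mathbb H^{\mathfrak z}_n}
\newcommand\cN{\mathcal N}
\newcommand\fp{\mathfrak p}
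\newcommand\fh{\mathfrak h}
\newcommand\fq{\mathfrak q}
\newcommand\fy{\mathfrak y}
\newcommand\fz{\mathfrak z}
\newcommand\bb{\mathsf b}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\bl{\mathbf l}
\newcommand\bS{{\mathsf S}}
\newcommand\bT{{\mathsf T}}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\rk{rk}

\title[Respectable bases of CRaFH algebras]
{Respectable bases of CRaFH algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathas and Stroppel proved that a braided diagonalisable CRaFH algebra built
from a perfectly $\kk$-respectable algebra has Murphy-type respectable bases,
indexed by multipartitions. We give a short proof that starts from the
defining relations. The main observation is that the copairing element acts as
a scalar when it is placed between the two halves of a respectable basis
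element. The proof treats all levels at once, works over any commutative ring,
and shows that the braid condition is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Murphy's basis \cite{Murphy} of the Hecke algebra of the symmetric group
exhibits the Specht modules as layers of the regular representation. It is a
basic example of a cellular basis \cite{GL}, and Dipper, James and Mathas
\cite{DJM} extended it to cyclotomic Hecke algebras. Cellular structures were
later found on wreath products \cite{GG,Green}, and on Yokonuma--Hecke algebras
and their cyclotomic versions \cite{ER,Cui}. In another direction, Savage
\cite{Savage} and Rosso and Savage \cite{RS} attached analogues of affine Hecke
algebras to Frobenius algebras.

Mathas and Stroppel \cite{MS} bring these two lines of work together. Their
\emph{RaFH algebra} $\HH_n$ is generated by $A^{\otimes n}$, for a Frobenius
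algebra $A$, together with polynomial generators and Hecke generators. The
latter satisfy
\[
  H_j^2=\eta\tau_jH_j+\hbar^2,
\]
where $\tau_j$ is the copairing element $\tau\in A\otimes A$, placed in the
factors $j$ and $j+1$. The cyclotomic quotients $\Hz$ of $\HH_n$ are the
\emph{CRaFH algebras}. The main theorem on their representation theory,
\cite[\S10.5 and \S10.7]{MS}, says that they inherit from $A$ a generalised
cellular structure called \emph{respectability}. Our aim is a simple proof of
this theorem. All terms are defined below.

\begin{MainTheorem}[Mathas--Stroppel; see Theorem~\ref{T:main}b)]\label{M:MS}
Let $A$ be a perfectly $\kk$-respectable algebra with $N$ strata such that
$A^{\otimes n}$ is a Frobenius-tensor algebra with trivial Nakayama
automorphism. Let $\Hz$ be a braided diagonalisable CRaFH algebra of level
$\ell\ge1$ for $A$. Then each of the two families $\mathsf B^\pm$ of
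\cite[\S10.7]{MS} is a perfectly $\kk$-respectable basis of $\Hz$, with weight
poset the $\ell N$-multipartitions of $n$.
\end{MainTheorem}

The difficulty is that the roots of the quadratic relations lie in
$A^{\otimes n}$ and are in general not central. The proof in \cite{MS} requires
them to satisfy a braid relation. It then develops a calculus for twisted
products of roots \cite[\S7]{MS}, uses this to prove a left and a right
straightening law in level one \cite[\S10.5]{MS}, and finally transfers the
argument to higher levels \cite[\S10.7]{MS}.

We replace this calculus by two observations. A respectable basis element of a
tensor power of $A$ is a product $py$ of a left half and a right half. First,
if both tensor factors of $py\in A\otimes A$ belong to the $i$th stratum, then
\[
  p\,\tau\,y\equiv\kappa_i\,py
\]
modulo higher strata, for a \emph{scalar} $\kappa_i$ (Lemma~\ref{L:scalar}).
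Second, the relations that hold between all left halves and all right halves
form an \emph{ideal} (Lemma~\ref{L:ideal}). Between the two halves we may
therefore calculate as in an ordinary Hecke algebra. A single straightening
argument, on one side and for all levels, then proves the following stronger
result.

\begin{MainTheorem}[Theorem~\ref{T:main}a)]\label{M:strong}
Let $A$ be as in Theorem~\ref{M:MS}, over any commutative ring $\kk$. Suppose
that $z^2-\eta\kappa_iz-\hbar^2$ has a root in $\kk$ for $1\le i\le N$. Then
$\Hz$ is perfectly $\kk$-respectable, with the same weight poset.
\end{MainTheorem}

This hypothesis follows from that of Theorem~\ref{M:MS}, and it always holds
over an algebraically closed field. It also holds for zigzag algebras, for which
braided diagonalisability generally fails.

No result of \cite{MS} is used in our proofs. In particular,
Section~\ref{S:RaFH} reproves the two basis theorems on which
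Theorem~\ref{M:MS} depends, in the generality needed there. The proof of the
first uses intertwiners, as in \cite{Lusztig}. Its reduction to Yang--Baxter
equations is found in work of Minets \cite{Minets}, who then appeals to the
criterion of \cite{LNX}; we write down a module instead. The proof of the second
is a streamlined form of the argument of Brundan and Kleshchev \cite{BK} that is
followed in \cite{MS}. The Garnir relations, the polynomials $X_\lambda$ and the
plan of spanning and then counting come from \cite{Murphy,DJM}, and the form of
the basis and of its poset comes from \cite{MS}. The $\kappa_i$ are a version of
Schur elements. Related scalars occur for cell modules of symmetric cellular
algebras in \cite{Li}, and for simple modules over an algebraically closed field
in \cite[\S4.2]{MS}, which follows \cite[\S5]{Savage}.

\section{Notation and conventions}

Throughout, $\kk$ is a nonzero commutative ring, $\hbar\in\kk^\times$ and
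$t,\eta\in\kk$. Algebras and tensor products are over $\kk$, and a product of
$\kk$-modules means the span of all products. Let $W$ be the symmetric group on
$\{1,\dots,n\}$, with simple reflections $s_j=(j,j+1)$ and length function
$\ell(w)$.

We use the following standard facts; see for example \cite{Mathas}. If elements
$H_j$ satisfy the braid relations, then their product $H_w$ along a reduced word
for $w$ depends only on $w$. If $U\subseteq W$ is generated by simple
reflections, then each coset $uU$ has a unique shortest element $u$, and
$\ell(uv)=\ell(u)+\ell(v)$ for $v\in U$. This element is characterised by
$u(j)<u(j+1)$ for all $s_j\in U$. Inverting gives the same for the cosets $Uu$.
Finally, there are $m!$ pairs of standard tableaux with $m$ boxes and equal
shape, by the Robinson--Schensted correspondence.

\section{RaFH and CRaFH algebras}\label{S:RaFH}

This section defines the algebras and determines their ranks.

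\subsection{The definition}

\begin{Setup}\label{Setup:tau}
Let $A$ be an algebra that is free of finite rank, and let $W$ act on
$\Bo=A^{\otimes n}$ by permuting the factors. Fix $\tau\in A\otimes A$ with
${}^{s_1}\tau=\tau$ and $\tau\bb={}^{s_1}\bb\,\tau$ for all $\bb\in A\otimes A$.
Let $\tau_{ab}=\tau_{ba}\in\Bo$ be $\tau$ placed in the factors $a$ and $b$, and
put $\tau_j=\tau_{j,j+1}$.
\end{Setup}

Every Frobenius-tensor algebra with trivial Nakayama automorphism, in the sense
of \cite[\S2.2]{MS}, has this form. The main example is a symmetric Frobenius
algebra with $\tau=\sum b\otimes b^\vee$, summed over dual bases. For $n\le1$
the element $\tau$ plays no role, and we may take $\tau=0$.

\begin{Definition}\label{D:RaFH}
The \emph{RaFH algebra} $\HH_n$ is generated by the polynomial algebra
$\Bo[X_1,\dots,X_n]$ and elements $H_1,\dots,H_{n-1}$. These satisfy the braid
relations and, for $\bb\in\Bo$ and $k\ne j,j+1$,
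\begin{gather*}
  H_j^2=\eta\tau_jH_j+\hbar^2,\qquad H_j\bb={}^{s_j}\bb\,H_j,\qquad
  H_jX_k=X_kH_j,\\
  X_{j+1}H_j-H_jX_j=(t+\eta X_{j+1})\tau_j=H_jX_{j+1}-X_jH_j.
\end{gather*}
Let $\fz_1,\dots,\fz_\ell\in\kk$, where $\ell\ge1$, and put
$f=(X_1-\fz_1)\cdots(X_1-\fz_\ell)$. The \emph{CRaFH algebra} of level $\ell$ is
$\Hz=\HH_n/\HH_nf\HH_n$.
\end{Definition}

In either algebra, $\Ho=\sum_wH_w\Bo$ denotes the subalgebra generated by $\Bo$
and the $H_j$. The relations give, for $\pi\in\kk[X_1,\dots,X_n]$,
\begin{gather}
  H_j\pi={}^{s_j}\pi\,H_j
    +(t+\eta X_{j+1})\,\frac{\pi-{}^{s_j}\pi}{X_{j+1}-X_j}\,\tau_j,
    \label{E:Hpi}\\
  \hbar^2H_j^{-1}=H_j-\eta\tau_j,\qquad
  \hbar^2X_{j+1}=H_jX_jH_j+t\tau_jH_j.\label{E:HXH}
\end{gather}

\subsection{Basis theorem for RaFH algebras}

\begin{Theorem}\label{T:PBW}
The $H_w$, for $w\in W$, are a basis of $\HH_n$ as a left
$\Bo[X_1,\dots,X_n]$-module.
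\end{Theorem}

\begin{proof}
By the relations, the span of the $H_w$ is a left ideal, so it is $\HH_n$. For
independence we construct a module. Let $Q\supseteq\Bo[X_1,\dots,X_n]$ be
obtained by inverting all $X_a-X_b$ with $a\ne b$. Put
\[
  Z_b=t+\eta X_b,\qquad \beta_{ab}=\frac{Z_b}{X_b-X_a}\,\tau_{ab},\qquad
  c_{ab}=\hbar^2+\beta_{ab}\beta_{ba}.
\]
Then $\beta_{ab}+\beta_{ba}=\eta\tau_{ab}$, and $c_{ab}=c_{ba}$ is central in
$Q$ because $\tau_{ab}^2$ is. On the free module $\bigoplus_{w\in W}Qe_w$ define
\[
  \phi_j(qe_w)=\begin{cases}
    {}^{s_j}q\,e_{s_jw}&\text{if }\ell(s_jw)>\ell(w),\\
    {}^{s_j}q\,c_{j,j+1}\,e_{s_jw}&\text{otherwise.}\end{cases}
\]
Then $\phi_jq={}^{s_j}q\,\phi_j$ and $\phi_j^2=c_{j,j+1}$. By induction on
$\ell(v)$, the product of the $\phi_j$ along a reduced word for $v$ sends
$qe_{v^{-1}w}$ to ${}^vq\,(\prod c_{ab})\,e_w$, where $a<b$ runs over the pairs
inverted by $v^{-1}$ but not by $w^{-1}$. Hence the $\phi_j$ satisfy the braid
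relations.

Let $H_j$ act as $\phi_j+\beta_{j,j+1}$. To check the relations we write $1,2,3$
for $j,j+1,j+2$. The quadratic relation holds since
$(\phi_1+\beta_{12})^2=\hbar^2+(\beta_{12}+\beta_{21})(\phi_1+\beta_{12})$. All
other relations are immediate, except for $H_1H_2H_1=H_2H_1H_2$. Put
$E=\phi_1\phi_2\phi_1+\beta_{23}\phi_1\phi_2+\beta_{12}\phi_2\phi_1+\hbar^2\beta_{13}$.
Expanding gives
\begin{align*}
  H_1H_2H_1&=E+\beta_{12}\beta_{13}\phi_2
     +(\beta_{12}\beta_{23}+\beta_{13}\beta_{21})(\phi_1+\beta_{12}),\\
  H_2H_1H_2&=E+\beta_{23}\beta_{13}\phi_1
     +(\beta_{23}\beta_{12}+\beta_{13}\beta_{32})(\phi_2+\beta_{23}).
\end{align*}
These agree by the Yang--Baxter equations
\[
  \beta_{12}\beta_{23}+\beta_{13}\beta_{21}=\beta_{23}\beta_{13},\quad
  \beta_{23}\beta_{12}+\beta_{13}\beta_{32}=\beta_{12}\beta_{13},\quad
  \beta_{23}\beta_{13}\beta_{12}=\beta_{12}\beta_{13}\beta_{23}.
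\]
To verify them, note that $\tau_{ab}\bb={}^{(a,b)}\bb\,\tau_{ab}$ makes the
products of $\tau$'s equal within each equation. This proves the third. After
clearing denominators, the first follows from
$Z_2(X_3-X_1)=Z_1(X_3-X_2)+Z_3(X_2-X_1)$, and the second from the same identity
with each $Z_b$ replaced by $1$.

Thus $\HH_n$ acts. Since $H_we_1\in e_w+\sum_{\ell(v)<\ell(w)}Qe_v$, the $H_w$
are independent.
\end{proof}

\subsection{Basis theorem for CRaFH algebras}

\begin{Theorem}\label{T:cyc}
The elements $X_1^{d_1}\cdots X_n^{d_n}H_w\bb$, where $0\le d_k<\ell$, $w\in W$
and $\bb$ runs through a basis of $\Bo$, are a basis of $\Hz$. In particular,
$\Hz$ is free of rank $n!\,(\ell\rk A)^n$.
\end{Theorem}

\begin{proof}
We work in $\HH_n$. For $0\le k\le n$ let $R_k=\kk[X_1,\dots,X_k]$, and let
$\HH_{(k)}$ be the subalgebra generated by $\Bo$, $R_k$ and the $H_j$ with
$j<k$. Put $\mathfrak a_k=\HH_{(k)}f\HH_{(k)}$ for $k\ge1$, and
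$\mathfrak a_0=0$. By Theorem~\ref{T:PBW}, the left $\HH_{(k)}$-module
$M_k=R_k\Ho$ is $R_k\otimes\Ho$. Since $M_0=\Ho$ and
$M_n/\mathfrak a_nM_n=\Hz$, it suffices to show that
\begin{equation}\label{E:step}
  M_k/\mathfrak a_kM_k=\bigoplus_{0\le c<\ell}
     X_k^c\,(M_{k-1}/\mathfrak a_{k-1}M_{k-1})\qquad\text{for }1\le k\le n.
\end{equation}

Let $f_k=H_{k-1}\cdots H_1f$ and $C=R_kf_k\Ho$. By \eqref{E:Hpi}, the element
$H_{k-1}X_{k-1}^c$ has degree $c$ in $X_k$, and for $c\ge1$ its leading
coefficient is the unit $H_{k-1}-\eta\tau_{k-1}$. By induction on $k$, therefore,
$f_k\in M_k$ has degree $\ell$ in $X_k$ and its leading coefficient is a unit of
$\Ho$. Division with remainder gives
\[
  M_k=C\oplus\bigoplus_{0\le c<\ell}X_k^cM_{k-1}.
\]
All summands are left $\HH_{(k-1)}$-modules. For $C$ this follows from
\eqref{E:Hpi}, from $\Bo f_k=f_k\Bo$, and from $H_jf_k=f_kH_{j+1}$ for
$j\le k-2$. For the others it holds because $X_k$ commutes with $\HH_{(k-1)}$.

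Every permutation of $\{1,\dots,k\}$ is $s_{j-1}\cdots s_1v$, with $j\le k$,
$v(1)=1$ and lengths adding, and $H_v$ commutes with $f$. Hence
\[
  \mathfrak a_kM_k=\HH_{(k)}f\Ho=\sum_{j\le k}R_kf_j\Ho=C+\mathfrak a_{k-1}M_k.
\]
Together with the direct sum decomposition, this proves \eqref{E:step}.
\end{proof}

\section{Respectable algebras and the copairing element}

In this section we recall respectability and attach a scalar to each stratum
of $A$.

\subsection{Respectable algebras}
The following is the case of \cite[\S8.1]{MS} that occurs in
Theorem~\ref{M:MS}.

\begin{Definition}\label{D:resp}
An algebra $\mathcal A$ is \emph{perfectly $\kk$-respectable}, with finite weight
poset $\Lambda$, if there are finite families
$\fp_\lambda,\fh_\lambda,\fq_\lambda$ in $\mathcal A$, for $\lambda\in\Lambda$,
with two properties.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item The products $phq$, for $\lambda\in\Lambda$ and
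$(p,h,q)\in\fp_\lambda\times\fh_\lambda\times\fq_\lambda$, form a basis of
$\mathcal A$. Those belonging to $\lambda$ span the \emph{stratum} of $\lambda$.
\item For $\alpha\in\mathcal A$ we have, modulo the strata of the $\mu>\lambda$,
\[
  \alpha\,phq\equiv\sum_{p'\in\fp_\lambda}r_{pp'}(\alpha)\,p'hq
  \qquad\text{and}\qquad
  phq\,\alpha\equiv\sum_{q'\in\fq_\lambda}s_{qq'}(\alpha)\,phq',
\]
with scalars $r_{pp'}(\alpha)$ independent of $h,q$ and $s_{qq'}(\alpha)$
independent of $p,h$.
\end{enumerate}
\end{Definition}

\begin{Setup}\label{Setup:resp}
From now on the algebra $A$ of Setup~\ref{Setup:tau} is perfectly
$\kk$-respectable. We discard its empty strata and number the others by
\emph{colours} $i\in I=\{1,\dots,N\}$, so that higher strata have smaller
numbers. Let $\fy_i$ be the family of products $hq$, for
$(h,q)\in\fh_i\times\fq_i$.
\end{Setup}

For $\bi\in I^m$ let $\fp_\bi$ consist of the tensors
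$p_1\otimes\dots\otimes p_m$ with $p_k\in\fp_{i_k}$, and define $\fy_\bi$ in the
same way. Let $P_\bi$ and $Y_\bi$ be their spans. Let $A^{>\bi}$ be the sum of
the $P_\bj Y_\bj$ over all $\bj\ne\bi$ with $j_k\le i_k$ for every $k$. Taking
tensor products in (R1) and (R2) shows that the products $py$, for $\bi\in I^m$,
$p\in\fp_\bi$ and $y\in\fy_\bi$, are a basis of $A^{\otimes m}$, and that for
$\bb\in A^{\otimes m}$
\begin{equation}\label{E:tensor}
  \bb\,py\equiv p'y\quad\text{and}\quad py\,\bb\equiv py'\pmod{A^{>\bi}}.
\end{equation}
Here $p'\in P_\bi$ does not depend on $y$, and $y'\in Y_\bi$ does not depend on
$p$. In particular, $A^{>\bi}$ is a two-sided ideal.

\subsection{The scalars attached to the strata}

\begin{Lemma}\label{L:scalar}
For each $i\in I$ there is a unique $\kappa_i\in\kk$ such that
\[
  p\,F(\tau)\,y\equiv F(\kappa_i)\,py\pmod{A^{>(i,i)}}
\]
for all $p\in\fp_{(i,i)}$, $y\in\fy_{(i,i)}$ and $F\in\kk[z]$. In particular,
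$F(\tau)=0$ implies $F(\kappa_i)=0$.
\end{Lemma}

\begin{proof}
We have $p\tau y=\tau\,({}^{s_1}p)\,y=p\,({}^{s_1}y)\,\tau$. By
\eqref{E:tensor}, this element is congruent both to $p'y$ and to $py'$, where
$p'$ depends only on $p$ and $y'$ depends only on $y$. Comparing coefficients in
the basis gives $p'=\kappa_ip$ and $y'=\kappa_iy$ for a scalar $\kappa_i$. It is
independent of $y$ by the first equation and of $p$ by the second. Finally,
$p\tau^{m+1}y=\tau\,({}^{s_1}p)\,\tau^my\equiv\kappa_i^m\,\tau\,({}^{s_1}p)\,y
\equiv\kappa_i^{m+1}py$, by induction on $m$.
\end{proof}

\begin{Definition}
\emph{Scalar roots} are elements $\zeta_1,\dots,\zeta_N\in\kk$ with
$\zeta_i^2=\eta\kappa_i\zeta_i+\hbar^2$.
\end{Definition}

Scalar roots are units, since they divide $\hbar^2$. In \cite[\S7.1]{MS} the
algebra $\HH_n$ is called \emph{diagonalisable} if $(H_1-\xi^+)(H_1-\xi^-)=0$ for
some \emph{roots} $\xi^\pm\in\kk[\eta\tau_1]$. The algebras $\HH_n$ and $\Hz$ are
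called \emph{braided diagonalisable} if the roots also satisfy a braid relation,
which we do not need.

\begin{Corollary}\label{C:roots}
Suppose that $\HH_n$ is diagonalisable, and write either root as
$\xi=F(\tau_1)$ with $F\in\kk[z]$. Then $\xi$ is a unit, and the
$\zeta_i=F(\kappa_i)$ are scalar roots.
\end{Corollary}

\begin{proof}
By Theorem~\ref{T:PBW} we have $\xi^++\xi^-=\eta\tau_1$ and
$\xi^+\xi^-=-\hbar^2$. Hence $F(\tau)^2=\eta\tau F(\tau)+\hbar^2$, and
Lemma~\ref{L:scalar} applies.
\end{proof}

\begin{Example}
If $\kk$ is a domain and $\tau$ is nilpotent, then all $\kappa_i$ vanish, and we
can take $\zeta_i=\hbar$ for every $\eta$. This covers the zigzag algebras. For
$A=\Mat_m(\kk)$, with the basis of matrix units and
$\tau=\sum E_{ab}\otimes E_{ba}$, we get $\kappa_1=1$. By \cite[\S7.1]{MS},
neither family is braided diagonalisable in general.
\end{Example}

\section{Respectable CRaFH algebras}

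We now construct the respectable bases. Throughout this section we fix scalar
roots $\zeta_i$ and work in $\Hz$.

\subsection{Tableau combinatorics}
A \emph{label} is a pair $(l,i)$, consisting of a \emph{level} $1\le l\le\ell$
and a colour $1\le i\le N$. Labels are ordered lexicographically, as pairs of
integers.

\begin{Definition}
A \emph{labelled composition} $\nu$ is a subdivision of $\{1,\dots,n\}$ into
nonempty intervals, called \emph{rows}, with a label on each row, such that the
levels weakly increase from left to right. Each position $k$ inherits a label
$(l_k,i_k)$. This defines the \emph{words} $\bl_\nu=(l_1,\dots,l_n)$ and
$\bi_\nu=(i_1,\dots,i_n)$ of $\nu$.
\end{Definition}

Let $W_\nu\subseteq W_{|\nu|}$ be the subgroups of $W$ generated by the $s_j$ for
which $j$ and $j+1$ lie in the same row, respectively have the same label.

Let $\Lambda$ be the set of $\ell N$-multipartitions
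$\lambda=(\lambda^{(1)}|\dots|\lambda^{(\ell N)})$ of $n$. We number the boxes of
$\lambda$ along the rows, one component after another, and give the rows of
component $(l-1)N+i$ the label $(l,i)$. This makes $\lambda$ a labelled
composition. Conversely, sorting the rows of a labelled composition $\nu$, by
increasing label and then by decreasing length, gives a multipartition $\nu^+$.

As in \cite{MS}, write $\mu>\lambda$ if the sequence of component sizes of $\mu$
strictly dominates that of $\lambda$, or if these sequences agree and $\mu$ is
lexicographically larger than $\lambda$.

A permutation $d\in W$ gives the $\lambda$-tableau with entry $d(k)$ in box $k$.
It is \emph{standard} if the entries increase along the rows and down the columns
of each component. We write $\Std(\lambda)$ for the set of standard
$\lambda$-tableaux, and $d_\bS$ for the permutation giving $\bS$.

\subsection{The respectable bases}
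Let $\nu$ be a labelled composition with words $\bl$ and $\bi$. For
$s_j\in W_{|\nu|}$ put $T_j=\hbar^{-2}\zeta_{i_j}H_j$. These elements satisfy the
braid relations, so $T_w\in\kk^\times H_w$ is defined for $w\in W_{|\nu|}$. Set
\[
  x_\nu=\sum_{w\in W_\nu}T_w\qquad\text{and}\qquad
  X_\nu=X_\bl=\prod_{k=1}^n\ \prod_{l_k<l\le\ell}(X_k-\fz_l).
\]
By \eqref{E:Hpi}, $X_\bl$ commutes with $H_j$ whenever $l_j=l_{j+1}$.

If $\HH_n$ is diagonalisable, with root $\xi=F(\tau_1)$, we also put
$G_j=\hbar^{-2}F(\tau_j)H_j$. Let $G_w$ be the product of the $G_j$ along any
chosen reduced word for $w$. Then $G_w\in H_w\Bo^\times=\Bo^\times H_w$.

\begin{Theorem}\label{T:main}
Assume Setup~\ref{Setup:resp}. For each standard tableau $\bS$ choose elements
$H_\bS\in H_{d_\bS}\Bo^\times$ and $H^*_\bS\in\Bo^\times H_{d_\bS^{-1}}$.
\begin{enumerate}
\item If scalar roots exist, then $\Hz$ is perfectly $\kk$-respectable, with
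weight poset $\Lambda$ and
\[
  \fp_\lambda=\{H_\bS\,p\},\qquad \fh_\lambda=\{x_\lambda X_\lambda\},\qquad
  \fq_\lambda=\{y\,H_\bT^*\},
\]
where $\bS,\bT\in\Std(\lambda)$, $p\in\fp_{\bi_\lambda}$ and
$y\in\fy_{\bi_\lambda}$.
\item If $\HH_n$ is diagonalisable, then the same holds with
$\underline H_\lambda=\sum_{w\in W_\lambda}G_w$ in place of $x_\lambda$.
\end{enumerate}
\end{Theorem}

For $\xi=\xi^\pm$, $H_\bS=G_{d_\bS}$ and $H^*_\bS=G_{d_\bS^{-1}}$, the basis in b)
is exactly the family $\mathsf B^\pm$ of \cite[\S10.7]{MS}, with the same
factorisation and poset. So b) contains Theorem~\ref{M:MS}.

\begin{Remark}
The introduction of \cite{MS} states the theorem without the standing assumptions
of \cite[\S10]{MS} on roots and on the Nakayama automorphism. Neither can simply
be omitted. For $A=\kk=\Q$, $\tau=\hbar=\eta=\ell=1$ and $n=2$, the CRaFH algebra
is $\Q(\sqrt5)$. For $A=\Mat_2(\Q)$ with the non-symmetric form
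$a\mapsto\operatorname{tr}(ua)$, where $u^2=2$, the CRaFH algebra of \cite{MS}
with $n=1$ and $f=X_1^2-1$ is $A\otimes\Q[X_1u]\cong\Mat_2(\Q(\sqrt2))$. A
nonzero stratum gives a left module of dimension $|\fp_\lambda|$ and a right
module of dimension $|\fq_\lambda|$. In these two algebras it would therefore have
dimension at least $4$ and $16$, respectively, which is too large.
\end{Remark}

\subsection{Two lemmas on ideals}
For a labelled composition $\nu$, let $J_\nu$ be the two-sided ideal of $\Hz$
generated by $P_{\bi_\nu}\,x_\nu X_\nu\,Y_{\bi_\nu}$. For $\lambda\in\Lambda$, let
$J_{>\lambda}$ be the sum of the $J_\mu$ with $\mu\in\Lambda$ and $\mu>\lambda$.

\begin{Lemma}\label{L:sort}
We have $J_\nu=J_{\nu^+}$ for every labelled composition $\nu$.
\end{Lemma}

\begin{proof}
It suffices to compare $\nu$ with the labelled composition $\nu'$ obtained by
exchanging two adjacent rows of the same level. Let $\sigma\in W$ exchange these
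rows, keeping the order within each. If $s_j\in W_\nu$, then
$\sigma s_j=s_{\sigma(j)}\sigma$ is longer than $\sigma$, so
$H_\sigma H_j=H_{\sigma(j)}H_\sigma$. Hence conjugation by $H_\sigma$ takes
$x_\nu$ to $x_{\nu'}$. It also fixes $X_\nu=X_{\nu'}$, and it takes $P_{\bi_\nu}$
and $Y_{\bi_\nu}$ to $P_{\bi_{\nu'}}$ and $Y_{\bi_{\nu'}}$.
\end{proof}

Let $\bl$ be a weakly increasing word of levels, and let $\bj\in I^n$. These are
the words of a labelled composition $\nu$ whose rows all have length one. Then
$x_\nu=1$, so $P_\bj Y_\bj X_\bl\subseteq J_{\nu^+}$. This has two consequences.
Taking $\bl=(\ell,\dots,\ell)$, for which $X_\bl=1$, gives
\begin{equation}\label{E:one}
  1\in\Bo\subseteq\sum_{\mu\in\Lambda}J_\mu.
\end{equation}
Next suppose that the multiset of labels $(l_k,j_k)$ arises from that of
$\lambda$ by decreasing one or more labels. This moves boxes to earlier
components, so $\nu^+>\lambda$. In this case
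\begin{equation}\label{E:higher}
  P_\bj Y_\bj X_\bl\subseteq J_{>\lambda};\qquad\text{in particular,}\qquad
  A^{>\bi_\lambda}X_\lambda\subseteq J_{>\lambda}.
\end{equation}

Now fix $\lambda\in\Lambda$, with words $\bl$ and $\bi$, and write $P=P_\bi$ and
$Y=Y_\bi$. Let $K$ be the subalgebra generated by the $H_j$ and $\tau_j$ with
$s_j\in W_{|\lambda|}$.

\begin{Lemma}\label{L:ideal}
We have $KP=PK$ and $KY=YK$, and $K$ commutes with $X_\lambda$. The set
\[
  \cN=\{\,r\in K\mid P\,r\,X_\lambda Y\subseteq J_{>\lambda}\,\}
\]
is a two-sided ideal of $K$. It contains
\begin{enumerate}
\item $\tau_j-\kappa_{i_j}$, for $s_j\in W_{|\lambda|}$;
\item $x_\nu$, if $\nu$ has the same words as $\lambda$ and $\nu^+>\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A generator $r\in\{H_j,\tau_j\}$ of $K$ commutes with $X_\lambda$ and satisfies
$r\bb={}^{s_j}\bb\,r$, and $s_j$ preserves $P$ and $Y$. This proves the first
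sentence. Hence $P(KrK)X_\lambda Y=K(PrX_\lambda Y)K$ for all $r\in K$, so $\cN$
is an ideal. By Lemma~\ref{L:scalar}, applied in the factors $j$ and $j+1$, we
have $P(\tau_j-\kappa_{i_j})Y\subseteq A^{>\bi}$. So a) follows from
\eqref{E:higher}. Part b) follows from Lemma~\ref{L:sort}.
\end{proof}

\subsection{Straightening}
We keep this notation and consider the left ideal
\[
  L=\{\,\alpha\in\Hz\mid\alpha\,x_\lambda X_\lambda Y\subseteq J_{>\lambda}\,\}.
\]

\begin{Proposition}\label{P:straighten}
We have $\Hz P\subseteq L+\sum_{\bS\in\Std(\lambda)}H_\bS P$.
\end{Proposition}

\begin{proof}
Let $M=L+\sum_{w\in W}H_wP$. The first two steps show that $M$ is a left ideal,
so that $\Hz P\subseteq M$. They use that $\alpha\in L$ whenever
$\alpha YX_\lambda\subseteq J_{>\lambda}$, which holds because
$x_\lambda X_\lambda Y\subseteq YX_\lambda K$.

\smallskip\noindent\emph{Step 1: the action of $\Bo$.}
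By \eqref{E:tensor} and \eqref{E:higher} we have $\Bo P\subseteq L+P$. Hence
$M=L+\Ho P$, which is stable under $\Ho$.

\smallskip\noindent\emph{Step 2: the action of the $X_k$.}
The relations give $X_m\Ho\subseteq\Ho+\sum_k\Ho X_k$, so it is enough to show
that $X_kP\subseteq M$. Let $l=l_k$, let $a$ be the first position of level $l$,
and put $\sigma=s_a\cdots s_{k-1}$. Iterating \eqref{E:HXH} gives
$X_k\in\Ho(X_a-\fz_l)H_\sigma+\Ho$. We claim that
$(X_a-\fz_l)H_\sigma P\subseteq L$. Since $\sigma$ only moves positions of
level~$l$,
\[
  (X_a-\fz_l)H_\sigma P\,YX_\lambda
    =P_{\sigma\bi}Y_{\sigma\bi}\,(X_a-\fz_l)X_\bl\,H_\sigma.
\]
If $l=1$, then $a=1$ and $(X_a-\fz_l)X_\bl$ is a multiple of $f=0$. If $l>1$,
then $(X_a-\fz_l)X_\bl=X_{\bl'}$, where the weakly increasing word $\bl'$ is
obtained by replacing $l_a$ with $l-1$. One label has decreased, so the right hand
side lies in $J_{>\lambda}$ by \eqref{E:higher}. This proves the claim.

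\smallskip\noindent\emph{Step 3: removing non-standard tableaux.}
Suppose that the tableau of $d\in W$ is not standard. We show that
\begin{equation}\label{E:shorter}
  H_dP\subseteq L+\sum_{\ell(w)<\ell(d)}H_wP.
\end{equation}
Given an interval $[a,b]$, let $U$ be its group of permutations, and write $d=ug$
with $g\in U$ and $u$ increasing on $[a,b]$. It suffices to find an interval and
an element
\[
  r=\sum_{v\in U}c_vH_v\quad\text{with}\quad rx_\lambda\in\cN,
\]
where $c_v\in\kk$, $c_g$ is a unit, and every other $v$ that occurs is shorter
than $g$. Indeed, then $Pr\subseteq L$. So $L$ contains
$H_u\,p\,r=\sum_vc_vH_{uv}\,({}^{v^{-1}}p)$ for all $p\in P$. Our intervals will
lie in one component, so $U$ preserves $P$, and \eqref{E:shorter} follows.

Suppose first that $d(j)>d(j+1)$, where $j$ and $j+1$ lie in one row, of colour
$i$. Take the interval $[j,j+1]$, so that $g=s_j$, and let $r=H_j-\zeta_i$. Then
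$rx_\lambda\in\cN$, because $x_\lambda\in(1+T_j)K$ and, by the quadratic relation
and Lemma~\ref{L:ideal}a),
\[
  (H_j-\zeta_i)(1+T_j)=\eta(\tau_j-\kappa_i)T_j\in\cN.
\]

Otherwise $d$ increases along the rows, and $d(a)>d(b)$ for a box $a$ in a row
$\rho$ and the box $b$ directly below it, in the next row $\rho'$. We use the
Garnir relation for $[a,b]$. Let $D$ be the set of $v\in U$ that are increasing on
both $[a,b]\cap\rho$ and $[a,b]\cap\rho'$, and put $r=\sum_{v\in D}T_v$. All values
of $d$ on the first of these two sets exceed all its values on the second. So $g$
is the unique longest element of $D$.

Form $\nu$ from $\lambda$ by recutting $\rho\cup\rho'$ into the row $[a,b]$ and
the pieces, if any, on either side of it. As $[a,b]$ is longer than both $\rho$
and $\rho'$, we have $\nu^+>\lambda$. Let $x$ be the sum of the $T_w$ over
$w\in W_\lambda\cap W_\nu$. Then $x_\lambda\in xK$. Moreover $rx=x_\nu$, since $D$
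is the set of shortest coset representatives for $W_\nu/(W_\lambda\cap W_\nu)$.
Hence $rx_\lambda\in x_\nu K\subseteq\cN$ by Lemma~\ref{L:ideal}b). This proves
\eqref{E:shorter}.

\smallskip
By induction on length, $M=L+\sum_{\bS}H_{d_\bS}P$. Finally, write
$H_{d_\bS}=H_\bS\bb$ with $\bb\in\Bo$. Then $H_{d_\bS}P\subseteq L+H_\bS P$ by
Step~1.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}[Proof of a)]
Let $\mathsf B_\lambda$ be the family of the elements
$H_\bS\,p\,x_\lambda X_\lambda\,y\,H^*_\bT$. By Proposition~\ref{P:straighten},
for $\alpha\in\Hz$ and $p\in\fp_{\bi_\lambda}$ there are scalars $c_{\bS,p'}$ such
that
\begin{equation}\label{E:left}
  \alpha\,p\,x_\lambda X_\lambda\,y\equiv
  \sum_{\bS,p'}c_{\bS,p'}\,H_\bS\,p'\,x_\lambda X_\lambda\,y\pmod{J_{>\lambda}}
  \qquad\text{for all }y\in\fy_{\bi_\lambda}.
\end{equation}
The mirror image of \eqref{E:left} also holds. Indeed, the relations of
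Definition~\ref{D:RaFH} are invariant under reversing products, so the opposite
algebra of $\Hz$ is the CRaFH algebra of $A^{\mathrm{op}}$. The algebra
$A^{\mathrm{op}}$ is perfectly $\kk$-respectable with families $\fy_i$, $\{1\}$
and $\fp_i$. This passage exchanges $H_w$ and $H_{w^{-1}}$, and it does not change
$\kappa_i$, $x_\nu X_\nu$ or $J_\nu$.

The two congruences show that
$J_\lambda\subseteq\kk\mathsf B_\lambda+J_{>\lambda}$. By downward induction,
$J_{>\lambda}$ is the span of the $\mathsf B_\mu$ with $\mu>\lambda$. Therefore
\eqref{E:left} and its mirror image give (R2). Moreover, the $\mathsf B_\lambda$
together span $\Hz$, by \eqref{E:one}.

It remains to count. For a label $e=(l,i)$ put $r_e=|\fp_i|\,|\fy_i|$, so that
$\sum_er_e=\ell\rk A$. The number of pairs of standard tableaux of equal shape
with component sizes $\mathbf n=(n_e)$ is
$\binom{n}{\mathbf n}^2\prod_en_e!=n!\binom{n}{\mathbf n}$. Hence
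\[
  \sum_{\lambda\in\Lambda}|\mathsf B_\lambda|
   =n!\sum_{\mathbf n}\binom{n}{\mathbf n}\prod_er_e^{n_e}=n!\,(\ell\rk A)^n.
\]
By Theorem~\ref{T:cyc} this is the rank of $\Hz$. Over a commutative ring, a
spanning family of this size is a basis. This proves (R1).
\end{proof}

\begin{proof}[Proof of b)]
Take the scalar roots $\zeta_i=F(\kappa_i)$ of Corollary~\ref{C:roots}. By
Lemma~\ref{L:ideal}a) we have $G_j\equiv T_j$ modulo $\cN$ for $s_j\in W_\lambda$.
As $\cN$ is an ideal, $\underline H_\lambda-x_\lambda\in\cN$. So replacing
$x_\lambda$ by $\underline H_\lambda$ changes each element of $\mathsf B_\lambda$
by an element of $J_{>\lambda}$. This unitriangular change preserves (R1) and
(R2).
\end{proof}

\section*{Index of notation}
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
\emph{Symbol}&\emph{Meaning}&\emph{Section}\\\midrule
$\Bo$, $\tau_j$&$A^{\otimes n}$ and its copairing elements&2.1\\
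$\HH_n$, $\Hz$, $\Ho$&RaFH algebra, CRaFH algebra, subalgebra on $\Bo$ and the $H_j$&2.1\\
$P_\bi$, $Y_\bi$, $A^{>\bi}$&left halves, right halves, higher strata&3.1\\
$\kappa_i$, $\zeta_i$&the scalar and the scalar root of colour $i$&3.2\\
$\nu^+$, $W_\nu$, $W_{|\nu|}$&sorted multipartition, row group, label group&4.1\\
$T_w$, $x_\nu$, $X_\nu$&rescaled $H_w$, symmetriser, cyclotomic factor&4.2\\
$J_\nu$, $J_{>\lambda}$&two-sided ideals of $\Hz$&4.3\\
$K$, $\cN$&the algebra between the two halves, and its relations&4.3\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
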